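\documentclass[12pt]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\br}{\mathrm{Br}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\nt}{\tilde{\mathbf{n}}}
\begin{document}
\title{The ratio of $\Lambda_c\to\Lambda K$ and $\Lambda_c\to\Lambda\pi$ beyond factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factorization gives $R=\br(\Lambda K^+)/\br(\Lambda\pi^+)=0.0743\pm0.0014$ for $\Lambda_c^+$ decays, but the measured value is $0.0505\pm0.0016$. We derive a formula for $R$ in which the non-factorizable amplitudes are accounted for by the Lee--Yang parameters of $\Lambda\pi^+$, $\Lambda K^+$ and $\Xi^0K^+$. It is exact if factorization holds, and it is also exact if $U$-spin holds. Its remainder is therefore a product of the two violations, and we bound its effect sharply. Present data are consistent with a vanishing remainder. Without any flavor symmetry, we also obtain optimal lower bounds on the non-factorizable amplitudes. Their fraction is at least $0.408\pm0.012$ in one of the two channels, under a single weak inequality on the form factors, and at least $0.57\pm0.04$ in $\Lambda K^+$ with lattice form factors. The ratio $R$ alone gives only $0.10$.
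\end{abstract}
\maketitle

\section{Introduction}

Two-body decays of charmed baryons probe the weak interaction at a scale where QCD is hard to control. A basic question is how much of an amplitude is described by factorization. The decays $\Lambda_c^+\to\Lambda\pi^+$ and $\Lambda_c^+\to\Lambda K^+$ are well suited to this question, because their factorizable parts are color favored and the form factors are known from lattice QCD~\cite{Meinel}. Bao~\cite{Bao} pointed out that most of the form factor uncertainty cancels in their ratio, and found in factorization
\begin{align}
R\equiv\frac{\br(\Lambda K^+)}{\br(\Lambda\pi^+)},\qquad R_F=0.0743\pm0.0014 .
\label{eq:bao}
\end{align}
BESIII then measured $R=0.0478\pm0.0039$~\cite{BESR}, and Belle measured $R=0.0505\pm0.0016$~\cite{Belle}. The main error of Eq.~(\ref{eq:bao}) is thus factorization itself. LHCb has since measured all the Lee--Yang parameters~\cite{LY} $\n=(\alpha,\beta,\gamma)$ of both channels~\cite{LHCb}, and noted that they suggest substantial non-factorizable effects.

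These effects have been estimated in the pole model~\cite{Zou} and fitted with flavor $SU(3)$~\cite{Xing,Geng,Zhong,Cheng}. The fit of Ref.~\cite{Cheng} includes the LHCb data. The symmetry relations between amplitudes are well known~\cite{Savage,Jia}, and Ref.~\cite{Jia} tested a $U$-spin triangle involving $\Xi^0K^+$ with branching fractions. Sum rules protected against first-order $U$-spin breaking were given in Refs.~\cite{Gavrilova,Wen}. They involve doubly Cabibbo-suppressed modes and do not determine $R$. The smallest symmetry breaking allowed by data was studied for other channels in Ref.~\cite{WLY}. We take the $U$-spin triangle from this literature. We also borrow the idea of correcting a flavor relation by its factorizable breaking, which is familiar from $B$ decays~\cite{GHLR}.

In this work we eliminate the unknown amplitudes and their phases analytically. The first result is
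\begin{align}
R=R_*\,\frac{1-\n_\Xi\cdot\nt}{1-\n_\Xi\cdot\n_K}.
\label{eq:main}
\end{align}
Here $\n_K$ and $\n_\Xi$ belong to $\Lambda K^+$ and $\Xi^0K^+$. The number $R_*$ and the unit vector $\nt$ are explicit functions of $\n_\pi$ and the factorizable input. Equation~(\ref{eq:main}) reduces to Eq.~(\ref{eq:bao}) when factorization holds. In the $U$-spin limit it remains exact for non-factorizable amplitudes of any size. The correction to Eq.~(\ref{eq:bao}) is of first order in the non-factorizable amplitudes, while the correction to Eq.~(\ref{eq:main}) carries an extra factor of $U$-spin breaking.

The second result needs no flavor symmetry. Let $\epsilon_h$ be the non-factorizable fraction of the $\Lambda h^+$ amplitude, and allow an arbitrary complex coefficient for the factorizable part of each channel. Then
\begin{align}
\epsilon_\pi&\ge0.193\pm0.008 &&\text{for any form factors},\label{eq:r1}\\
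\max(\epsilon_\pi,\epsilon_K)&\ge0.408\pm0.012 &&\text{for any form factors with }0<\rho\le1.08,\label{eq:r2}\\
\epsilon_K&\ge0.57\pm0.04 &&\text{for the lattice form factors}.\label{eq:r3}
\end{align}
Here $\rho$ is a double ratio of form factors, whose lattice value is $1.02\pm0.02$. Each bound is optimal under its assumptions. To our knowledge, neither Eq.~(\ref{eq:main}) nor these bounds have appeared before.

Section II contains the derivations. The inputs and numbers are given in Sec.~III, together with the present limitations of Eq.~(\ref{eq:main}). Section IV summarizes the results.

\section{The general formulas}

Let $O_{q'q}$ be the sum of the two current-current operators with flavor content $(\bar q'c)_{V-A}(\bar uq)_{V-A}$, including their Wilson coefficients. By CKM unitarity, the relevant Hamiltonian is~\cite{BBL}
\begin{align}
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}\Big[V_{cs}^*V_{ud}\,O_{sd}+V_{cs}^*V_{us}\,(O_{ss}-O_{dd})\Big]+\mathcal O(V_{cb}^*V_{ub}).
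\end{align}
We drop the last term, whose CKM factor is below $10^{-3}$ of $V_{cs}^*V_{us}$. CP is then conserved.

The channels $\Lambda\pi^+$, $\Lambda K^+$ and $\Xi^0K^+$ are labeled by $i=\pi,K,\Xi$. Let $M$ be the $\Lambda_c$ mass, and let $m_B$ and $m_h$ be the final baryon and meson masses. We write the amplitude as $i V_i\,\bar u(A_i-B_i\gamma_5)u$, where $V_i$ is the CKM factor. The two partial waves form a vector in $\mathbb C^2$,
\begin{align}
a_i=\begin{pmatrix}\sqrt{Q_i^+}\,A_i\\ \sqrt{Q_i^-}\,B_i\end{pmatrix},\qquad
Q_i^\pm=(M\pm m_B)^2-m_h^2,\qquad q_i=\frac{\sqrt{Q_i^+Q_i^-}}{2M}.
\end{align}
With the Pauli matrices $\boldsymbol\sigma$, the observables are
\begin{align}
\Gamma_i=\frac{|V_i|^2q_i}{8\pi M^2}\,|a_i|^2,\qquad
\n_i=(\alpha_i,\beta_i,\gamma_i)=\frac{a_i^\dagger\boldsymbol\sigma a_i}{|a_i|^2}.
\end{align}
They fix $a_i$ up to an overall phase, which is not observable. Experiments quote $\alpha$ and an angle $\Delta$, defined by $(\beta,\gamma)=\sqrt{1-\alpha^2}\,(\sin\Delta,\cos\Delta)$.

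For two vectors $a,b\in\mathbb C^2$, define $a\wedge b=a_1b_2-a_2b_1$. Lagrange's identity gives $|a\wedge b|^2=|a|^2|b|^2-|a^\dagger b|^2$. Since $aa^\dagger=|a|^2(1+\n_a\cdot\boldsymbol\sigma)/2$, we obtain
\begin{align}
|a\wedge b|=|a|\,|b|\,\chi(\n_a,\n_b),\qquad
\chi(\n,\n')=\sqrt{\frac{1-\n\cdot\n'}{2}}.
\label{eq:wedge}
\end{align}
The modulus of a wedge product is therefore measurable. If $u$ is a unit vector, $|u\wedge a|$ is the length of the component of $a$ orthogonal to $u$.

We split each amplitude into a factorizable part and the rest, $a_i=F_i+N_i$. The channel $\Xi^0K^+$ has $F_\Xi=0$. For $h=\pi,K$ and $m=m_\Lambda$,
\begin{align}
F_h=c_h\begin{pmatrix}\sqrt{Q_h^+}\,(M-m)\,f_0(m_h^2)\\ -\sqrt{Q_h^-}\,(M+m)\,g_0(m_h^2)\end{pmatrix},\qquad
c_h=\frac{G_F}{\sqrt2}\,C_{\rm eff}f_h .
\label{eq:F}
\end{align}
Here $f_0$ and $g_0$ are the scalar and pseudoscalar $\Lambda_c\to\Lambda$ form factors of Ref.~\cite{Meinel}. They are real in the decay region by time-reversal invariance. The relative sign in Eq.~(\ref{eq:F}) gives $\alpha<0$, as appropriate for a left-handed $s$ quark. It follows that $F_K=DF_\pi$, where $D=\mathrm{diag}(d_S,d_P)$ and
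\begin{align}
d_S=\frac{f_K}{f_\pi}\sqrt{\frac{Q_K^+}{Q_\pi^+}}\;r_f,\quad
d_P=\frac{f_K}{f_\pi}\sqrt{\frac{Q_K^-}{Q_\pi^-}}\;r_g,\quad
r_f=\frac{f_0(m_K^2)}{f_0(m_\pi^2)},\quad r_g=\frac{g_0(m_K^2)}{g_0(m_\pi^2)}.
\end{align}
The matrix $D$ does not depend on $C_{\rm eff}$, and it becomes the identity in the $U$-spin limit.

We next recall the $U$-spin triangle. Let $U_-$ be the charge that turns $d$ into $s$, and let $U_+=U_-^\dagger$. Then $[U_+,O_{sd}]=O_{dd}-O_{ss}$ and $U_+|\Lambda_c^+\rangle=0$, so that
\begin{align}
\langle\Lambda K^+|O_{ss}-O_{dd}|\Lambda_c^+\rangle=-\langle\Lambda K^+|U_+O_{sd}|\Lambda_c^+\rangle .
\end{align}
On octet matrices, $U_-$ acts as the commutator with the matrix unit $E_{32}$. With $\Lambda=\mathrm{diag}(1,1,-2)/\sqrt6$, $\Xi^0=E_{32}$, $K^+=E_{13}$ and $\pi^+=E_{12}$, this gives $U_-|\Lambda K^+\rangle=\sqrt{3/2}\,|\Xi^0K^+\rangle-|\Lambda\pi^+\rangle$. In the $U$-spin limit, therefore,
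\begin{align}
a_K-a_\pi+\sqrt{3/2}\;a_\Xi=0
\label{eq:triangle}
\end{align}
in each partial wave. All topologies and all final-state interactions are included.

At physical masses we consider instead the combination
\begin{align}
\delta\equiv a_K-Da_\pi+\sqrt{3/2}\;a_\Xi .
\label{eq:delta}
\end{align}
The factorizable amplitudes cancel in it exactly, which leaves
\begin{align}
\delta=\Big(N_K-N_\pi+\sqrt{3/2}\;N_\Xi\Big)-(D-1)N_\pi .
\label{eq:deltaN}
\end{align}
Both terms are linear in the non-factorizable amplitudes. Both also vanish in the $U$-spin limit, by Eq.~(\ref{eq:triangle}) and $D=1$. In this sense $\delta$ is a product of non-factorization and $U$-spin breaking.

To turn this into relations among observables, put $b=Da_\pi$ and $x=\sqrt{3/2}\,a_\Xi$. The length and the Lee--Yang vector of $b$ follow from $\n_\pi$:
\begin{align}
W&\equiv\frac{|b|^2}{|a_\pi|^2}=\frac{d_S^2(1+\gamma_\pi)+d_P^2(1-\gamma_\pi)}{2},\\
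\nt&=\frac1W\left(d_Sd_P\,\alpha_\pi,\; d_Sd_P\,\beta_\pi,\;\frac{d_S^2(1+\gamma_\pi)-d_P^2(1-\gamma_\pi)}{2}\right).
\end{align}
We also define
\begin{align}
R_*=\left|\frac{V_{us}}{V_{ud}}\right|^2\frac{q_K}{q_\pi}\,W,\qquad
T=\frac{\br(\Xi^0K^+)}{\br(\Lambda\pi^+)},\qquad
T_*=\frac23\,\frac{q_\Xi}{q_\pi}\,W,\qquad
\eta=\frac{|\delta|}{|b|}.
\end{align}
Then $|a_K|^2/|b|^2=R/R_*$ and $|x|^2/|b|^2=T/T_*$.

Let $u_\Xi$ and $u_K$ be unit vectors along $x$ and $a_K$. Taking the wedge product of $\delta=a_K-b+x$ with either of them removes one amplitude:
\begin{align}
u_\Xi\wedge\delta=u_\Xi\wedge a_K-u_\Xi\wedge b,\qquad
u_K\wedge\delta=u_K\wedge x-u_K\wedge b .
\end{align}
Each left side has modulus at most $|\delta|$. The reverse triangle inequality and Eq.~(\ref{eq:wedge}) then give
\begin{align}
\left|\sqrt{R/R_*}\;\chi(\n_\Xi,\n_K)-\chi(\n_\Xi,\nt)\right|&\le\eta,\label{eq:ineqR}\\
\left|\sqrt{T/T_*}\;\chi(\n_\Xi,\n_K)-\chi(\n_K,\nt)\right|&\le\eta.\label{eq:ineqT}
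\end{align}
No expansion has been made in these inequalities. For $\eta=0$ and $\n_\Xi\ne\n_K$ they become
\begin{align}
R=R_*\,\frac{1-\n_\Xi\cdot\nt}{1-\n_\Xi\cdot\n_K},\qquad
T=T_*\,\frac{1-\n_K\cdot\nt}{1-\n_\Xi\cdot\n_K}.
\label{eq:RT}
\end{align}
The first relation is Eq.~(\ref{eq:main}). If all $N_i$ vanish, then $\nt=\n_K$ and $R_*=R_F$, and it returns Eq.~(\ref{eq:bao}) for any choice of $\n_\Xi\neq\n_K$. In the $U$-spin limit it reads
\begin{align}
R=\left|\frac{V_{us}}{V_{ud}}\right|^2\frac{1-\n_\Xi\cdot\n_\pi}{1-\n_\Xi\cdot\n_K}.
\label{eq:Ulimit}
\end{align}
Ref.~\cite{Bao} observed that the form factors cancel from $R_F$ when $m_K=m_\pi$. Equation~(\ref{eq:Ulimit}) shows that in the symmetry limit all hadronic matrix elements can be eliminated, whether they factorize or not.

The inequality (\ref{eq:ineqR}) is sharp for any given $R$, $\nt$, $\n_K$ and $\n_\Xi$. To see this, choose the phase of $a_K$ so that $u_\Xi\wedge a_K$ and $u_\Xi\wedge b$ have the same argument. Take $x$ to be the projection of $b-a_K$ on $u_\Xi$. Then $\delta$ is orthogonal to $u_\Xi$, so $|\delta|=|u_\Xi\wedge\delta|$ and equality holds. Exchanging the roles of $a_K$ and $x$ shows that Eq.~(\ref{eq:ineqT}) is sharp when $R$ is left free.

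The two relations in Eq.~(\ref{eq:RT}) are also complete, provided $\nt\ne\n_K$. In that case $b$ and $a_K$ form a basis, and we can write $x=\mu b+\nu a_K$. The second relation says that $|x\wedge a_K|=|b\wedge a_K|$, so $|\mu|=1$. The first says that $|x\wedge a_K|=|x\wedge b|$, so $|\nu|=|\mu|$. The unobservable phases can then be chosen to make $x=b-a_K$. Hence $\delta=0$ implies no further relation among the observables of these three channels.

We now drop $U$-spin and ask how small the fractions $\epsilon_h=|N_h|/|a_h|$ can be. We let $c_\pi$ and $c_K$ in Eq.~(\ref{eq:F}) be independent complex numbers. The answer then does not depend on decay constants, CKM elements, or the scale and scheme of $C_{\rm eff}$. It also allows for any correction that multiplies $F_h$ by an overall factor.

Because the form factors are real, $F_h$ is proportional to $(\cos\frac12\phi_h,-\sin\frac12\phi_h)$, where
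\begin{align}
\tan\frac{\phi_h}{2}=\sqrt{\frac{Q_h^-}{Q_h^+}}\;\frac{(M+m)\,g_0(m_h^2)}{(M-m)\,f_0(m_h^2)} .
\end{align}
Its Lee--Yang vector is $(-\sin\phi_h,0,\cos\phi_h)$. We write the measured parameters as
\begin{align}
(\alpha_h,\gamma_h)=\ell_h(-\sin\theta_h,\cos\theta_h),\qquad \ell_h=\sqrt{1-\beta_h^2}.
\end{align}
The minimum of $|a_h-F_h|$ over $c_h$ is reached when $F_h$ is the orthogonal projection of $a_h$. Equation~(\ref{eq:wedge}) therefore gives
\begin{align}
\epsilon_h^2\;\ge\;\frac{1-\ell_h\cos(\phi_h-\theta_h)}{2}\;\ge\;\frac{1-\ell_h}{2}.
\label{eq:single}
\end{align}
The first bound is attained for given form factors. The second is attained when the form factors are free, by taking $\phi_h=\theta_h$.

The two channels are linked by
\begin{align}
\tan\frac{\phi_K}{2}=k\rho\,\tan\frac{\phi_\pi}{2},\qquad
k=\sqrt{\frac{Q_K^-Q_\pi^+}{Q_K^+Q_\pi^-}}=0.9223,\qquad \rho=\frac{r_g}{r_f}.
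\label{eq:link}
\end{align}
Only the change of $g_0/f_0$ between $m_\pi^2$ and $m_K^2$ enters. The normalizations and any common $q^2$ dependence cancel. Choose tolerances $e_h$ with $(1-\ell_h)/2\le e_h^2<1/2$. By Eq.~(\ref{eq:single}), $\epsilon_h\le e_h$ is possible exactly when
\begin{align}
|\phi_h-\theta_h|\le w_h\pmod{2\pi},\qquad w_h=\arccos\frac{1-2e_h^2}{\ell_h}.
\end{align}
Suppose that $w_\pi<\theta_\pi<\pi-w_\pi$ and $w_K<\theta_K<\pi$, which is true in all our applications. Then $0<\phi_\pi\le\theta_\pi+w_\pi<\pi$. If $\rho>0$, Eq.~(\ref{eq:link}) also puts $\phi_K$ in $(0,\pi)$, and so $\phi_K\ge\theta_K-w_K$. Since $\tan(\phi/2)$ increases on this interval,
\begin{align}
\rho\;\ge\;\rho_{\min}(e_\pi,e_K)=\frac1k\,\frac{\tan\frac12(\theta_K-w_K)}{\tan\frac12(\theta_\pi+w_\pi)} .
\label{eq:rho}
\end{align}
Equality is reached by putting both angles at these end points. Equation~(\ref{eq:rho}) is thus the exact trade-off between non-factorization and the shape of the form factors.

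The function $\rho_{\min}(e,e)$ decreases strictly with $e$. It equals $1/k$ at the value $e_0$ for which $\theta_K-w_K=\theta_\pi+w_\pi$. At this common angle $\phi$, the unit vector $(-\sin\phi,\cos\phi)$ has the same scalar product $1-2e_0^2$ with $(\alpha_\pi,\gamma_\pi)$ and with $(\alpha_K,\gamma_K)$. This product is therefore the distance from the origin to the line through these two points. For all form factors with $0<\rho\le1/k=1.084$, we obtain
\begin{align}
\max(\epsilon_\pi,\epsilon_K)\ge e_0,\qquad
1-2e_0^2=\frac{|\alpha_\pi\gamma_K-\alpha_K\gamma_\pi|}{\sqrt{(\alpha_\pi-\alpha_K)^2+(\gamma_\pi-\gamma_K)^2}} .
\label{eq:e0}
\end{align}

\section{Results and discussion}

\begin{table}[htb]
\centering
\begin{tabular}{ccccc}
\hline
Channel & $q_i$ (GeV) & $\alpha$ & $\Delta$ (rad) & Rate\\
\hline
$\Lambda\pi^+$ & 0.8641 & $-0.785\pm0.007$ & $0.656\pm0.028$ & $\br=(1.29\pm0.05)\%$\\
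$\Lambda K^+$ & 0.7814 & $-0.516\pm0.046$ & $2.75\pm0.11$ & $R=0.0505\pm0.0016$\\
$\Xi^0K^+$ & 0.6528 & $0.01\pm0.16$ & $3.84\pm0.92$ & $\br=(0.55\pm0.07)\%$\\
\hline
\end{tabular}
\caption{Experimental inputs. The decay parameters are from LHCb~\cite{LHCb} for $\Lambda h^+$ and from BESIII~\cite{BESXi} for $\Xi^0K^+$. For $\Lambda h^+$ we averaged the published $\Delta$ and $-\bar\Delta$. The rates are from Refs.~\cite{PDG,Belle}.}
\label{tb:inputs}
\end{table}

The experimental inputs are collected in Table~\ref{tb:inputs}. They give $T=0.426\pm0.057$ and
\begin{align}
\n_\pi=(-0.785,\,0.378,\,0.491),\qquad \n_K=(-0.516,\,0.327,\,-0.792).
\end{align}
The masses are from Ref.~\cite{PDG}. For a direct comparison with Ref.~\cite{Bao} we use its values $|V_{us}/V_{ud}|=0.2325$ and $f_K/f_\pi=1.196$. Errors are propagated linearly, with correlations neglected.

The published parameters of the nominal fit in Ref.~\cite{Meinel} give $f_0=0.643$ and $g_0=0.571$ at $m_\pi^2$, and $f_0=0.688$ and $g_0=0.621$ at $m_K^2$. The ratios are
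\begin{align}
r_f=1.070\pm0.015,\qquad r_g=1.087\pm0.012,\qquad \rho=1.017\pm0.018 .
\end{align}
These inputs reproduce both the value and the error of Eq.~(\ref{eq:bao}). The error on $\rho$ stays below $0.04$ for any correlation among the fit parameters, and the higher-order fit of Ref.~\cite{Meinel} gives $\rho=1.022$.

We begin with the bounds. The data give $\theta_\pi=1.012$, $\theta_K=2.564$, $\ell_\pi=0.926$ and $\ell_K=0.945$. With no information on the form factors, Eq.~(\ref{eq:single}) gives $\epsilon_\pi\ge0.193\pm0.008$ and $\epsilon_K\ge0.17\pm0.05$. Equation~(\ref{eq:e0}) gives $1-2e_0^2=0.668\pm0.020$, or
\begin{align}
e_0=0.408\pm0.012 .
\end{align}
Using the Belle values of $\alpha$~\cite{Belle} instead changes this to $0.400$. Table~\ref{tb:rho} shows that the bound weakens only slowly when $\rho$ is allowed to be larger. To bring both fractions down to $0.30$, the ratio $g_0/f_0$ would have to nearly double over $0.22~\mathrm{GeV}^2$.

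\begin{table}[htb]
\centering
\begin{tabular}{c|cccc}
\hline
$e$ & 0.408 & 0.35 & 0.30 & 0.25\\
\hline
$\rho_{\min}(e,e)$ & 1.08 & 1.46 & 1.91 & 2.60\\
\hline
\end{tabular}
\caption{The smallest positive $\rho$ that allows $\epsilon_\pi,\epsilon_K\le e$, from Eq.~(\ref{eq:rho}) at the central values of the data.}
\label{tb:rho}
\end{table}

The lattice form factors give $\phi_\pi=1.45\pm0.11$ and $\phi_K=1.38\pm0.09$. Equation~(\ref{eq:single}) then yields
\begin{align}
\epsilon_\pi\ge0.28\pm0.04,\qquad \epsilon_K\ge0.57\pm0.04 .
\end{align}
This completes Eqs.~(\ref{eq:r1})--(\ref{eq:r3}).

These numbers can be compared with what $R$ alone implies. If both fractions are at most $\epsilon$, then $|F_h|/|a_h|$ lies between $1-\epsilon$ and $1+\epsilon$. With a common $C_{\rm eff}$ this gives $\sqrt{R_F/R}\le(1+\epsilon)/(1-\epsilon)$, that is, $\epsilon\ge0.10$. With independent coefficients it gives nothing. Our bounds are four to six times stronger, and they do not need a common coefficient.

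The reason is a cancellation inside $R$. The measured $S$-wave and $P$-wave ratios, $R(1\pm\gamma_K)/(1\pm\gamma_\pi)$, are $0.0071\pm0.0015$ and $0.178\pm0.008$. Factorization predicts $0.078$ and $0.069$. The two deviations are large and have opposite signs.

We turn to the formula for $R$. The inputs give $d_S=1.267$, $d_P=1.188$, $W=1.555$, and
\begin{align}
R_*=0.0760\pm0.0017,\qquad T_*=0.783,\qquad \nt=(-0.759,\,0.366,\,0.538),
\end{align}
so that $\nt\cdot\n_K=0.085$. The term omitted in factorization is $a_K-b=N_K-DN_\pi$. Minimizing over the relative phase of $a_K$ and $b$, we find that it must satisfy
\begin{align}
\frac{|a_K-b|}{|b|}\ge\left[1+\frac{R}{R_*}-2\sqrt{\frac{R}{R_*}}\sqrt{\frac{1+\nt\cdot\n_K}{2}}\,\right]^{1/2}=0.68\pm0.03 .
\label{eq:old}
\end{align}
The term omitted in Eq.~(\ref{eq:RT}) is $\delta$, and we now check whether the data allow it to vanish. The only poorly known input is $\Delta_\Xi$. Table~\ref{tb:RT} shows $R$ and $T$ as functions of it.

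\begin{table}[htb]
\centering
\begin{tabular}{c|ccccc}
\hline
$\Delta_\Xi$ (rad) & 4.8 & 5.0 & 5.2 & 5.4 & 5.6\\
\hline
$R$ & 0.072 & 0.059 & 0.049 & 0.041 & 0.034\\
$T$ & 0.51 & 0.46 & 0.43 & 0.41 & 0.39\\
\hline
\end{tabular}
\caption{The ratios given by Eq.~(\ref{eq:RT}), with the other inputs at their central values.}
\label{tb:RT}
\end{table}

One can first fix $\Delta_\Xi$ from the measured $T$, without using the $\Lambda K^+$ rate. The second relation in Eq.~(\ref{eq:RT}) requires $\n_\Xi\cdot\n_K=-0.680$, so $\Delta_\Xi=5.23$ or $0.27$. The second root is $2.9\sigma$ from the BESIII measurement and gives $R=0.018$. The first root gives
\begin{align}
R=0.048 ,
\end{align}
close to the measured value. The present experimental uncertainty of this number is large, about $0.025$, because $T$ varies slowly in Table~\ref{tb:RT}.

The test is more precise in the opposite direction. With the measured $R$, the first relation in Eq.~(\ref{eq:RT}) is the linear equation $\n_\Xi\cdot(\nt-y\,\n_K)=1-y$, where $y=R/R_*=0.664$. At $\alpha_\Xi=0.01$ it reads $0.148\sin\Delta_\Xi+1.064\cos\Delta_\Xi=0.340$. One root is $\Delta_\Xi=1.39$, which gives $T=0.86$ and is excluded for $\eta=0$. The other root gives
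\begin{align}
\Delta_\Xi=5.17\pm0.09,\qquad T=0.43\pm0.05\qquad(\eta=0).
\label{eq:pred}
\end{align}
The error on $T$ consists of $8\%$ from $\Delta_K$, $7\%$ from $\alpha_\Xi$, $4\%$ from $\alpha_K$ and $4\%$ from the remaining inputs. The result agrees with the measured $T=0.426\pm0.057$, and $\Delta_\Xi$ is $1.4\sigma$ from its measured value. By the completeness argument of Sec.~II, the central values of $R$, $T$, $\n_\pi$, $\n_K$ and $\alpha_\Xi$ can all be reproduced with $\eta<0.01$. The large amplitude in Eq.~(\ref{eq:old}) can thus be accounted for entirely by the $W$-exchange amplitude observed in $\Xi^0K^+$.

We have not calculated $\eta$, and the closeness of this agreement may be partly accidental. Equation~(\ref{eq:deltaN}) suppresses $\eta$ parametrically, but the non-factorizable amplitudes are large. By Eq.~(\ref{eq:ineqR}), a value $\eta=0.1$ could shift $\sqrt{R/R_*}$ by $0.11$. Two variations indicate the size of such effects. Rescaling the partial waves of $a_\Xi$ by $\sqrt{Q_K^\pm/Q_\Xi^\pm}$ changes the central values in Eq.~(\ref{eq:pred}) to $\Delta_\Xi=5.42$ and $T=0.43$. Omitting the factorizable breaking, by setting $D=1$, changes them to $4.72$ and $0.32$. The bounds (\ref{eq:r1})--(\ref{eq:r3}) do not depend on $\eta$.

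A better measurement of $\Delta_\Xi$ would be decisive. An error of $0.1$~rad on it corresponds to about $9\%$ on $R$ in Eq.~(\ref{eq:main}). If its present central value $3.84$ were confirmed, Eq.~(\ref{eq:ineqR}) would require $\eta\ge0.46$. That would establish large $U$-spin breaking which factorization cannot explain.

\section{Conclusion}

We have extended the factorization result for $\br(\Lambda K^+)/\br(\Lambda\pi^+)$ to a formula that includes the non-factorizable amplitudes. The formula is exact both in factorization and in the $U$-spin limit, and its remainder enters through a sharp inequality. It is consistent with the measured ratio, which factorization is not. It is not yet a precise prediction of $R$, because the $\Xi^0K^+$ data are limited and the remainder has not been calculated. For a vanishing remainder it predicts $\Delta(\Xi^0K^+)=5.17\pm0.09$, which BESIII, Belle II or LHCb can test.

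We have also determined the smallest non-factorizable amplitudes allowed by the polarization data, with no flavor symmetry. For form factors with $0<\rho\le1.08$, at least $(40.8\pm1.2)\%$ of the amplitude in one of the two channels does not factorize. With the lattice form factors, the fraction in $\Lambda K^+$ is at least $(57\pm4)\%$.

\begin{thebibliography}{99}
\bibitem{Meinel} S.~Meinel, Phys. Rev. Lett. \textbf{118}, 082001 (2017), arXiv:1611.09696.
\bibitem{Bao} S.-S.~Bao, arXiv:2208.00557.
\bibitem{BESR} BESIII Collaboration, Phys. Rev. D \textbf{106}, L111101 (2022).
\bibitem{Belle} Belle Collaboration, Sci. Bull. \textbf{68}, 583 (2023), arXiv:2208.08695.
\bibitem{LY} T.~D.~Lee and C.~N.~Yang, Phys. Rev. \textbf{108}, 1645 (1957).
\bibitem{LHCb} LHCb Collaboration, Phys. Rev. Lett. \textbf{133}, 261804 (2024), arXiv:2409.02759.
\bibitem{Zou} J.~Zou, F.~Xu, G.~Meng and H.-Y.~Cheng, Phys. Rev. D \textbf{101}, 014011 (2020), arXiv:1910.13626.
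\bibitem{Xing} Z.-P.~Xing, X.-G.~He, F.~Huang and C.~Yang, arXiv:2305.14854.
\bibitem{Geng} C.-Q.~Geng, X.-G.~He, X.-N.~Jin, C.-W.~Liu and C.~Yang, arXiv:2310.05491.
\bibitem{Zhong} H.~Zhong, F.~Xu, Q.~Wen and Y.~Gu, arXiv:2210.12728.
\bibitem{Cheng} H.-Y.~Cheng, F.~Xu and H.~Zhong, arXiv:2410.04675.
\bibitem{Savage} M.~J.~Savage and R.~P.~Springer, Phys. Rev. D \textbf{42}, 1527 (1990).
\bibitem{Jia} C.-P.~Jia, D.~Wang and F.-S.~Yu, arXiv:1910.00876.
\bibitem{Gavrilova} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht, arXiv:2602.22320.
\bibitem{Wen} S.-J.~Wen and D.~Wang, arXiv:2610.24975.
\bibitem{WLY} D.~Wang, Y.-X.~Lai and F.-S.~Yu, arXiv:2611.27716.
\bibitem{GHLR} M.~Gronau, O.~F.~Hern\'andez, D.~London and J.~L.~Rosner, Phys. Rev. D \textbf{52}, 6356 (1995).
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev. Mod. Phys. \textbf{68}, 1125 (1996).
\bibitem{BESXi} BESIII Collaboration, Phys. Rev. Lett. \textbf{132}, 031801 (2024), arXiv:2309.02774.
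\bibitem{PDG} S.~Navas \textit{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\end{thebibliography}
\end{document}
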